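\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}{Assumption}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[FBSDEs with distributional coefficients: a short proof]
{Forward-backward SDEs with distributional coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Issoglio and Jing solved two decoupled forward-backward SDEs in which one
coefficient lies in a Sobolev space of negative order, and represented both
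solutions through the same semi-linear PDE. We give a short proof of their
existence, uniqueness and Feynman-Kac theorems, under slightly weaker
assumptions. Both systems are reduced to a chain rule for linear equations,
which we derive from the classical It\^o formula on the given probability
space. The proof needs no existence theory for backward SDEs, no convergence
in law of approximating systems, no generalized covariation and no H\"older
estimate in time.
\end{abstract}
\maketitle

\section{Introduction}\label{sc:intro}

This note is about two systems of forward-backward stochastic differential
equations (FBSDEs) introduced by Issoglio and Jing \cite{IJ}. Each contains a
coefficient $b\in L^\infty(0,T;H^{-\beta}_q)$, $0<\beta<1/2$, which is a
distribution in the space variable. In the first one, $b$ is part of the
driver:
\begin{equation}\label{eq:first}
\left\{
\begin{array}{l}
X_s=x+W_s-W_t,\\[2pt]
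Y_s=\Phi(X_T)-\int_s^TZ_r\,\d W_r+\int_s^Tf(r,X_r,Y_r,Z_r)\,\d r\\[2pt]
\qquad+\int_s^TZ_r\,b(r,X_r)\,\d r.
\end{array}\right.
\end{equation}
In the second one, $b$ is the drift of the forward process:
\begin{equation}\label{eq:second}
\left\{
\begin{array}{l}
X_s=x+\int_t^sb(r,X_r)\,\d r+W_s-W_t,\\[2pt]
Y_s=\Phi(X_T)-\int_s^TZ_r\,\d W_r+\int_s^Tf(r,X_r,Y_r,Z_r)\,\d r.
\end{array}\right.
\end{equation}
Here $s\in[t,T]$, $W$ is a Brownian motion in $\R^d$, and $X,Y,Z$ take values
in $\R^d,\R^m,\R^{m\times d}$. The integrals containing $b$ are formal. They
are interpreted through the \emph{virtual solutions} recalled in Definitions
\ref{def:strong} and \ref{def:weak}. With
$L^bu:=\frac12\Delta u+\nabla u\,b$, both systems correspond to the PDE
\begin{equation}\label{eq:pde}
u_t+L^bu+f(t,x,u,\nabla u)=0,\qquad u(T)=\Phi .
\end{equation}
The main result of \cite{IJ} is that each system has a unique solution, given
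by the non-linear Feynman-Kac formula
\begin{equation}\label{eq:FK}
Y_s=u(s,X_s),\qquad Z_s=\nabla u(s,X_s),
\end{equation}
where $u$ is the mild solution of \eqref{eq:pde}. We give a simpler proof of
this result.

\vspace{7pt}
\emph{Literature review.}
Lipschitz backward SDEs (BSDEs) and formula \eqref{eq:FK} go back to Pardoux
and Peng \cite{PP90,PP92}. Building $(Y,Z)$ from the PDE is the idea of the
four step scheme of Ma, Protter and Yong \cite{MPY}, which Delarue and
Guatteri \cite{DG} carried over to weak solutions. Flandoli, Issoglio and Russo
\cite{FIR} defined and constructed virtual solutions of the forward equation in
\eqref{eq:second} by means of the transformation of Zvonkin \cite{Zv}.

Chain rules in the presence of a distributional coefficient have been studied
several times since \cite{IJ}. Issoglio and Russo \cite{IR20} gave an intrinsic
meaning to \eqref{eq:first}, for $b$ continuous in time, through an occupation
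time operator and a chain rule for solutions of the heat equation. Zhang and
Zhao \cite{ZZ} proved a generalized It\^o formula for time-independent Sobolev
drifts. Their theory rests on Krylov estimates in negative Sobolev norms and on
the composition of distributions with diffeomorphisms. Hao and Zhang \cite{HZ}
combine Krylov estimates with Young integrals for time-dependent Besov drifts.
For H\"older-Besov drifts of order above $-1/2$, Issoglio and Russo \cite{IR22}
show that Zvonkin's map conjugates the singular generator to a classical one,
and they identify martingale parts within the theory of weak Dirichlet
processes. In 2026 Becherer, Perkowski, Sun and Villanueva Mariz \cite{BPSV}
obtained a Feynman-Kac formula for the analogue of \eqref{eq:second} with a
paracontrolled drift and a quadratic driver, using rough weak solutions and
martingale representation. The arguments closest to ours are those of
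\cite{IR20} for the first system and of \cite{IR22} for the second.

\vspace{7pt}
\emph{Motivation.}
In \cite{IJ} the solutions are first obtained from the general theory of BSDEs,
and \eqref{eq:FK} is then proved by approximating the non-linear problem. For
\eqref{eq:second} this takes uniform space-time H\"older estimates, tightness
of six processes, Skorokhod's representation, a limit theorem for stochastic
integrals and the convergence theorem of \cite{FIR}. The later approaches first
develop a calculus for the singular process or for its generator. Yet once $u$
is known, $f(\cdot,\cdot,u,\nabla u)$ is a given function, and \eqref{eq:FK}
becomes a statement about a linear equation. One should therefore be able to
check it on smooth data with ordinary calculus.

\vspace{7pt}
\emph{Novelty and main results.}
The results are those of \cite{IJ}, and our contribution is the proof. One
contraction (Proposition \ref{pr:fix}) solves all the PDEs that occur, and a
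density argument (Lemma \ref{lm:density}) reduces \eqref{eq:FK} to a chain rule
with smooth data. For \eqref{eq:first} this chain rule is It\^o's formula for
the heat equation, so $b$ is never approximated.

For \eqref{eq:second} we mollify $b$ in the PDE but \emph{leave the process
unchanged}. We write the mollified solution in its own Zvonkin coordinates and
apply It\^o's formula to it along the Zvonkin transform of the original
process. In these coordinates the second derivatives stay bounded, by an
elementary Gaussian computation (Lemma \ref{lm:hessian}). The error term
therefore tends to zero uniformly. Only smooth functions undergo a change of
variables, and only It\^o processes are differentiated. Uniqueness in law of
the forward process comes out as a consequence.

Theorems \ref{th:pde}, \ref{th:first}, \ref{th:converse} and \ref{th:second}
below contain all six theorems of \cite{IJ}: respectively Theorem 5, Theorems
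15 and 18, Theorem 19, and Theorems 25 and 27 of the arXiv version. Besides
basic It\^o calculus we quote three textbook facts on Sobolev spaces, listed in
Section \ref{sc:prelim}, and weak existence for SDEs with bounded continuous
coefficients. No result of \cite{IJ} or \cite{FIR} is assumed.

\vspace{7pt}
\emph{Organization of the paper.}
Section \ref{sc:prelim} fixes the setting and Section \ref{sc:pde} solves the
PDE. Systems \eqref{eq:first} and \eqref{eq:second} are treated in Sections
\ref{sc:first} and \ref{sc:second}.

\section{Preliminaries}\label{sc:prelim}

Let $H^s_p=(I-\frac12\Delta)^{-s/2}L^p(\R^d)$ be the Bessel potential spaces
and let $P(t)$ be the semigroup generated by $\frac12\Delta$. Spaces and
operators are understood componentwise, and $\nabla v$ is the Jacobian matrix
of $v$. We write $C^{k,\alpha}$ for the usual spaces of bounded H\"older
functions and $a:a'=\sum_{i,j}a_{ij}a'_{ij}$. The letter $C$ denotes a constant
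whose value may change.

\vspace{5pt}
\noindent{\bf Standing Assumption:} \emph{As in \cite{IJ},
$b\in L^\infty(0,T;H^{-\beta}_q(\R^d;\R^d))$ and}
\[
0<\beta<\tfrac12,\qquad \tfrac d{1-\beta}<q<\tfrac d\beta,\qquad
\beta<\delta<1-\beta,\qquad \tfrac d\delta<p<q .
\]

Set $\alpha:=\delta-d/p\in(0,1)$. We use the following three facts.
\begin{itemize}
\item \emph{Smoothing} \cite[Chapter 2, Theorem 6.13]{Pa}. The semigroup $P$ is
strongly continuous on each $H^s_p$, and for $\kappa\ge0$ and $0<t\le T$,
\begin{equation}\label{eq:heat}
\|P(t)k\|_{H^{s+\kappa}_p}\le Ct^{-\kappa/2}\|k\|_{H^s_p}.
\end{equation}
\item \emph{Sobolev embedding} \cite[Section 2.8.1]{Tr}. For every integer
$k\ge0$, the space $H^{k+\delta}_p$ embeds continuously in $C^{k,\alpha}$.
\item \emph{Pointwise product} \cite[Theorem 4.4.3/1]{RS}. The product, defined
as the limit of the products of smooth Fourier truncations, satisfies
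\begin{equation}\label{eq:product}
\|hk\|_{H^{-\beta}_p}\le C\|h\|_{H^\delta_p}\|k\|_{H^{-\beta}_q}.
\end{equation}
It is the ordinary product when $k$ is smooth and bounded. This is the meaning
of $\nabla u\,b$ in \eqref{eq:pde}.
\end{itemize}

We always take $\Phi\in H^{1+\delta}_p(\R^d;\R^m)$. For the driver there are
two sets of hypotheses.

\begin{assumption}\label{as:point}
The function $f:[0,T]\times\R^d\times\R^m\times\R^{m\times d}\to\R^m$ is Borel,
$\sup_t\|f(t,\cdot,0,0)\|_{L^p}<\infty$, and
\[
|f(t,x,y,z)-f(t,x,y',z')|\le L(|y-y'|+|z-z'|).
\]
\end{assumption}

\begin{assumption}\label{as:sob}
The map $f:[0,T]\times H^{1+\delta}_p\times H^\delta_p\to L^p$ is measurable in
$t$, Lipschitz in the other two variables uniformly in $t$, and
$\sup_t\|f(t,0,0)\|_{L^p}<\infty$.
\end{assumption}

\begin{remark}
A function $f$ satisfying Assumption \ref{as:point} induces the map
$(t,v,v')\mapsto f(t,\cdot,v(\cdot),v'(\cdot))$, which satisfies Assumption
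\ref{as:sob}, as one sees by taking $L^p$ norms. The hypotheses in \cite{IJ}
also include continuity of $f$ in $x$, boundedness of $f(\cdot,\cdot,0,0)$ and
more regularity of $\Phi$. We do not need them.
\end{remark}

A \emph{standard set-up} $(\Omega,\mathcal F,\PP,\mathbb F,W)$ is a filtered
probability space satisfying the usual conditions, together with an
$\mathbb F$-Brownian motion. The filtration may be larger than that of $W$. We
call a pair $(Y,Z)$ on $[t,T]$ \emph{admissible} if $Y$ is continuous and
adapted, $Z$ is progressively measurable, and
\[
\EE\Big[\sup_{t\le s\le T}|Y_s|^2+\int_t^T|Z_r|^2\,\d r\Big]<\infty .
\]
Two pairs are identified if their first components are indistinguishable and
their second components agree $\d r\otimes\d\PP$-a.e. The time integrals in a
BSDE are required to converge absolutely a.s.

\section{The semi-linear PDE}\label{sc:pde}

\subsection{Existence, uniqueness and stability of mild solutions}
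Let $\theta:=\frac{1+\delta+\beta}2<1$. Fix a finite exponent
$\ell>1/(1-\theta)$, so that its conjugate $\ell'$ satisfies $\theta\ell'<1$,
and put
\[
\cE:=C([0,T];H^{1+\delta}_p),\qquad \cK:=L^\ell(0,T;H^{-\beta}_p).
\]
Since $\cE\subset C([0,T];C^{1,\alpha})$, the elements of $\cE$ and their
gradients are bounded and continuous, and convergence in $\cE$ implies uniform
convergence of both. For $\rho\ge0$ define
\[
G_\rho k(t):=\int_t^Te^{-\rho(r-t)}P(r-t)k(r)\,\d r,\qquad G:=G_0 .
\]
By \eqref{eq:heat} and H\"older's inequality,
\begin{equation}\label{eq:G}
\|G_\rho k\|_\cE\le\ep(\rho)\|k\|_\cK,\qquad
\ep(\rho):=C\|e^{-\rho r}r^{-\theta}\|_{L^{\ell'}(0,T)},
\end{equation}
and $\ep(\rho)\to0$ as $\rho\to\infty$. Continuity of $G_\rho k$ in time is
clear for $k\in\cE$, and follows for $k\in\cK$ by density.

\begin{definition}
A \emph{mild solution} of $v_t+\frac12\Delta v+F(t,v)=0$, $v(T)=\Phi$, is a
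function $v\in\cE$ such that
\begin{equation}\label{eq:mild}
v=P(T-\cdot)\Phi+G\big(F(\cdot,v)\big).
\end{equation}
\end{definition}

The next proof is the weighted-norm argument used in \cite{Is,FIR,IJ}.

\begin{proposition}\label{pr:fix}
Let $F:[0,T]\times H^{1+\delta}_p\to H^{-\beta}_p$ be measurable in the first
variable and $K$-Lipschitz in the second, with $F(\cdot,0)\in\cK$. Then
\eqref{eq:mild} has a unique solution $v\in\cE$. If $v'$ is the solution for
another such pair $(\Phi',F')$, then
\begin{equation}\label{eq:stab}
\|v-v'\|_\cE\le C_K\big(\|\Phi-\Phi'\|_{H^{1+\delta}_p}
+\|F(\cdot,v)-F'(\cdot,v)\|_\cK\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $Jv$ for the right-hand side of \eqref{eq:mild}, and let
$e_\rho(t):=e^{-\rho(T-t)}$. Since $e_\rho Gk=G_\rho(e_\rho k)$, the bound
\eqref{eq:G} gives
\[
\|e_\rho(Jv_1-Jv_2)\|_\cE\le\ep(\rho)KT^{1/\ell}\|e_\rho(v_1-v_2)\|_\cE .
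\]
For large $\rho$, the map $J$ is thus a $\frac12$-contraction in the equivalent
norm $\|e_\rho\,\cdot\|_\cE$, and so is the map $J'$ built from $(\Phi',F')$.
This gives existence and uniqueness. From $v-v'=(Jv-J'v)+(J'v-J'v')$ we get
$\|e_\rho(v-v')\|_\cE\le2\|e_\rho(Jv-J'v)\|_\cE$, which implies
\eqref{eq:stab}.
\end{proof}

\begin{theorem}\label{th:pde}
Under Assumption \ref{as:sob}, equation \eqref{eq:pde} has a unique mild
solution $u\in\cE$.
\end{theorem}

\begin{proof}
By \eqref{eq:product} and $L^p\subset H^{-\beta}_p$, Proposition \ref{pr:fix}
applies to $F(t,v)=\nabla v\,b(t)+f(t,v,\nabla v)$.
\end{proof}

\subsection{Linear equations}
For $c\in L^\infty(0,T;H^{-\beta}_q)$ and $g\in\cK$, let $U_c[\Phi,g]$ be the
mild solution of
\[
v_t+L^cv+g=0,\qquad v(T)=\Phi .
\]
By Proposition \ref{pr:fix}, $U_c$ is a bounded linear map from
$H^{1+\delta}_p\times\cK$ to $\cE$. The solution of \eqref{eq:pde} satisfies
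\begin{equation}\label{eq:linear}
u=U_b[\Phi,g_u],\qquad g_u:=f(\cdot,\cdot,u,\nabla u)\in L^\infty(0,T;L^p).
\end{equation}

Call a function \emph{regular} if it belongs to $C([0,T];H^s_p)$ for every $s$.
Such a function and all its spatial derivatives are bounded and continuous.

\begin{lemma}\label{lm:regular}
Let $F(t,v)=\nabla v\,c(t)-\kappa v+g(t)$, where $c,g$ are regular and
$\kappa\in\R$, and let $\Phi\in C_c^\infty$. Then the mild solution $v$ is a
classical solution, and $v$ and $v_t$ are regular.
\end{lemma}

\begin{proof}
If $v\in C([0,T];H^s_p)$, then $F(\cdot,v)\in C([0,T];H^{s-1}_p)$. By
\eqref{eq:heat}, gaining $3/2$ derivatives costs the integrable factor
$t^{-3/4}$, so \eqref{eq:mild} gives $v\in C([0,T];H^{s+1/2}_p)$. Hence $v$ is
regular. Differentiating \eqref{eq:mild} now gives
$v_t=-\frac12\Delta v-F(\cdot,v)$.
\end{proof}

\section{Solution of BSDE \eqref{eq:first}}\label{sc:first}

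\subsection{Definition of solution and uniqueness}
From now on fix $(t,x)\in[0,T)\times\R^d$. Let $w$ be the mild solution of
$w_t+\frac12\Delta w=\nabla u\,b$, $w(T)=0$. Then
\begin{equation}\label{eq:w}
w=-G(\nabla u\,b),\qquad\text{and hence}\qquad u+w=U_0[\Phi,g_u].
\end{equation}
The integral formula for $w$ is printed in \cite{IJ} without the minus sign. We
use the sign dictated by the PDE for $w$, which is also the one used in the
It\^o computations there. The idea of adding $w$ to cancel the singular term is
from \cite{IJ}.

\begin{definition}[\cite{IJ}]\label{def:strong}
Let $X_s=x+W_s-W_t$ on a given standard set-up. A \emph{virtual-strong
solution} of the BSDE in \eqref{eq:first} is an admissible pair $(Y,Z)$ such
that a.s., for all $s\in[t,T]$,
\begin{equation}\label{eq:virtual}
\begin{aligned}
Y_s={}&\Phi(X_T)-\int_s^TZ_r\,\d W_r+\int_s^Tf(r,X_r,Y_r,Z_r)\,\d r\\
&-w(s,X_s)-\int_s^T\nabla w(r,X_r)\,\d W_r .
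\end{aligned}
\end{equation}
\end{definition}

The terms with $w$ cancel in the difference of two solutions. Uniqueness is
therefore the usual energy estimate of \cite{PP90}, which holds in any
filtration.

\begin{lemma}\label{lm:unique}
Let Assumption \ref{as:point} hold and let $X$ be any continuous adapted
process. Let $(Y,Z)$ and $(Y',Z')$ be admissible, and suppose that their
difference $(\bar Y,\bar Z)$ satisfies, for all $s\in[t,T]$,
\[
\bar Y_s=\int_s^T\big(f(r,X_r,Y_r,Z_r)-f(r,X_r,Y'_r,Z'_r)\big)\d r
-\int_s^T\bar Z_r\,\d W_r .
\]
Then the two pairs coincide.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $|\bar Y|^2$. By admissibility the stochastic integral
is a martingale, so
\begin{align*}
\EE|\bar Y_s|^2+\EE\int_s^T|\bar Z_r|^2\d r
&\le2L\,\EE\int_s^T|\bar Y_r|\,(|\bar Y_r|+|\bar Z_r|)\,\d r\\
&\le\EE\int_s^T\Big((2L+2L^2)|\bar Y_r|^2+\tfrac12|\bar Z_r|^2\Big)\d r .
\end{align*}
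Gronwall's lemma gives $\bar Y=0$, and then $\bar Z=0$.
\end{proof}

\subsection{The chain rule}
Let $X$ be a continuous adapted process and let
$c\in L^\infty(0,T;H^{-\beta}_q)$. We say that the \emph{chain rule holds for
$(\Phi,g)$} if $v=U_c[\Phi,g]$ satisfies a.s., for all $s\in[t,T]$,
\begin{equation}\label{eq:chain}
v(s,X_s)=\Phi(X_T)+\int_s^Tg(r,X_r)\,\d r-\int_s^T\nabla v(r,X_r)\,\d W_r,
\end{equation}
with $\int_t^T|g(r,X_r)|\,\d r<\infty$. Both sides are then continuous in $s$,
so it is enough to check the identity for each fixed $s$.

\begin{lemma}\label{lm:density}
Fix $X$ and $c$. If the chain rule holds for all $\Phi\in C_c^\infty(\R^d)$ and
$g\in C_c^\infty([0,T]\times\R^d)$, then it holds for all
$\Phi\in H^{1+\delta}_p$ and all Borel $g\in L^\ell(0,T;L^p)$.
\end{lemma}

\begin{proof}
By linearity we may take $m=1$ and treat $(\Phi,0)$ and $(0,g)$ separately. If
the data converge in $H^{1+\delta}_p\times L^\ell(0,T;L^p)$, then $v$ and
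$\nabla v$ converge uniformly. So every term of \eqref{eq:chain}, except
possibly the $\d r$-integral, converges in $L^2(\PP)$. As $C_c^\infty$ is dense
in $H^{1+\delta}_p$, this settles $(\Phi,0)$.

Fix $\chi\in C_c^\infty(\R^d)$ and consider the bounded Borel functions $k$ on
$[0,T]\times\R^d$ such that the chain rule holds for $(0,\chi k)$. They form a
vector space containing the bounded smooth functions. By dominated convergence
this space is closed under bounded pointwise limits. By the monotone class
theorem it contains all bounded Borel functions. This settles bounded $g$ with
compact support.

For $g\ge0$, apply \eqref{eq:chain} to $(g\wedge j)1_{\{|x|\le j\}}$ and let
$j\to\infty$. The $\d r$-integral converges monotonically, and its limit is
a.s.\ finite because the other terms converge. Finally write $g=g^+-g^-$.
\end{proof}

For $c=0$ and $X_s=x+W_s-W_t$, the hypothesis of Lemma \ref{lm:density} is the
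classical It\^o formula, by Lemma \ref{lm:regular}. We refer to its conclusion
in this case as the \emph{Brownian chain rule}; compare \cite{IR20}.

\subsection{Existence and Feynman-Kac representation}

\begin{theorem}\label{th:first}
Under Assumption \ref{as:point}, the BSDE in \eqref{eq:first} has a unique
virtual-strong solution, namely $(u(\cdot,X),\nabla u(\cdot,X))$.
\end{theorem}

\begin{proof}
This pair is bounded, continuous and adapted to the filtration of $W$. By
\eqref{eq:w}, equation \eqref{eq:virtual} for this pair is exactly the Brownian
chain rule for $(\Phi,g_u)$. Uniqueness follows from Lemma \ref{lm:unique}.
\end{proof}

Under Assumption \ref{as:point} this already recovers $u$ from the BSDE. In
\cite{IJ} the converse is stated under Assumption \ref{as:sob}, for solutions
of Markovian form, and we prove it in that generality.

\begin{theorem}\label{th:converse}
Let $f$ be a Borel function whose induced map satisfies Assumption
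\ref{as:sob}. Suppose that $(Y,Z)=(A(\cdot,X),B(\cdot,X))$ is a virtual-strong
solution, where $A\in\cE$ and $B\in C([0,T];H^\delta_p)$. Then $A=u$ and
$B=\nabla u$ on $[t,T]\times\R^d$. In particular $Y_t=u(t,x)$ and
$Z_t=\nabla u(t,x)$.
\end{theorem}

\begin{proof}
Put $g:=f(\cdot,\cdot,A,B)\in L^\infty(0,T;L^p)$ and $v:=U_0[\Phi,g]-w$. By the
Brownian chain rule, $(v(\cdot,X),\nabla v(\cdot,X))$ satisfies
\eqref{eq:virtual} with the driver $g(r,X_r)$, and so does $(Y,Z)$. The two
pairs coincide by Lemma \ref{lm:unique} applied with zero driver. The functions
involved are continuous and $X_s$ has a positive density for $s>t$, so $A=v$
and $B=\nabla v$ on $[t,T]\times\R^d$. On $[t,T]$ we therefore have
\[
A=P(T-\cdot)\Phi+G\big(\nabla u\,b+f(\cdot,\cdot,A,\nabla A)\big).
\]
The function $u$ solves the same equation. Proposition \ref{pr:fix} on $[t,T]$,
with $\nabla u\,b$ as a fixed source, gives $A=u$.
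\end{proof}

\section{Solution of FBSDE \eqref{eq:second}}\label{sc:second}

As in \cite{IJ}, in this section we also assume that
$b\in L^\infty(0,T;H^{-\beta}_{\tilde q})$, where $\tilde q:=d/(1-\beta)$.
Since $\tilde q<p<q$, H\"older's inequality gives
$b\in L^\infty(0,T;H^{-\beta}_p)$.

\subsection{Some preliminary comments}
By \eqref{eq:linear}, what we need is the chain rule with $c=b$ along the
forward process $X$. There are two obstacles to It\^o's formula: $X$ need not
be a semimartingale, and $v=U_b[\Phi,g]$ need not be twice differentiable, even
for smooth data. Zvonkin's change of variables is designed to remove the first
obstacle. We shall see that it also removes the second, because in the new
variables the PDE has H\"older continuous coefficients.

\subsection{The forward component $X$}
For $\lambda>0$ put $\kappa:=\lambda+1$, and let $\xi\in\cE$ be the
$\R^d$-valued mild solution of
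\begin{equation}\label{eq:xi}
\xi_t+L^b\xi-\kappa\xi+b=0,\qquad\xi(T)=0,
\end{equation}
given by Proposition \ref{pr:fix}. Fubini's theorem shows that
$(I-\kappa G_\kappa)G=G_\kappa$. Applying $I-\kappa G_\kappa$ to the mild form
of \eqref{eq:xi}, we obtain $\xi=G_\kappa(\nabla\xi\,b+b)$. Hence
$\|\xi\|_\cE\le C\ep(\kappa)(1+\|\xi\|_\cE)$, and $\|\xi\|_\cE\to0$ as
$\lambda\to\infty$. As in the construction of \cite{FIR}, which \cite{IJ}
adopts, we fix any $\lambda$ for which $\nabla\xi$ has operator norm at most
$\frac12$ everywhere.

Let $\varphi(s,y):=y+\xi(s,y)$. By the contraction principle $\varphi(s,\cdot)$
has an inverse $\psi(s,\cdot)$. If $\eta,\eta':\R^d\to\R^d$ are bounded and
$\eta$ is $\frac34$-Lipschitz, the triangle inequality gives
\begin{equation}\label{eq:inverse}
|y-y'|\le4\,\big|y+\eta(y)-y'-\eta'(y')\big|+4\|\eta-\eta'\|_\infty .
\end{equation}
In particular $\psi$ is jointly continuous. With compositions taken in the
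space variable, define the bounded continuous functions
\[
\mu:=\kappa\,\xi\circ\psi,\qquad
\sigma:=\mathrm I_d+(\nabla\xi)\circ\psi,\qquad a:=\sigma\sigma^\top .
\]

\begin{definition}[\cite{FIR}]\label{def:forward}
A \emph{virtual solution} of the forward equation in \eqref{eq:second} is a
standard set-up with a continuous adapted process $X$ such that a.s., for all
$s\in[t,T]$,
\begin{align*}
X_s+\xi(s,X_s)={}&x+\xi(t,x)+\kappa\int_t^s\xi(r,X_r)\,\d r\\
&+\int_t^s\big(\mathrm I_d+\nabla\xi(r,X_r)\big)\d W_r .
\end{align*}
\end{definition}

Equivalently, $V_s:=\varphi(s,X_s)$ solves
\begin{equation}\label{eq:V}
\d V_s=\mu(s,V_s)\,\d s+\sigma(s,V_s)\,\d W_s,\qquad V_t=\varphi(t,x).
\end{equation}
By Skorokhod's existence theorem, an SDE with bounded continuous coefficients
has a weak solution from every starting point
\cite[Chapter IV, Theorem 2.2]{IW}. So a virtual solution $X=\psi(\cdot,V)$
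exists.

\subsection{The chain rule along $X$}
We need a bound on second derivatives that uses only spatial H\"older norms of
the coefficients. It is a weak form of the Schauder estimates (see for instance
\cite{Br}), and the classical device of freezing the coefficients proves it
directly.

\begin{lemma}\label{lm:hessian}
Let $h$ be a real function and $A$ a symmetric matrix function on
$[0,T]\times\R^d$. Suppose that $h$, $h_t$, $A$ and all their spatial
derivatives are bounded and continuous, and set
$k:=-h_t-\frac12A:\nabla^2h$. Assume that, for all $s,y,z$,
\begin{gather*}
K^{-1}\mathrm I_d\le A(s,y)\le K\mathrm I_d,\qquad|\nabla^2h(T,y)|\le K,\\
|A(s,z)-A(s,y)|+|k(s,z)-k(s,y)|\le K|z-y|^\alpha .
\end{gather*}
Then $|\nabla^2h|\le C$, where $C$ depends only on $K,\alpha,d,T$.
\end{lemma}

\begin{proof}
Let $N(s):=\|\nabla^2h(s)\|_\infty$, a bounded function of $s$. Fix $s<T$ and
$y\in\R^d$. For $r>s$ let $\Gamma_r$ be the centred Gaussian density with
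covariance $\int_s^rA(\tau,y)\,\d\tau$. This covariance is comparable to
$(r-s)\mathrm I_d$, so by scaling
\begin{equation}\label{eq:gauss}
\int_{\R^d}|\nabla^2\Gamma_r(z)|\,|z|^\alpha\,\d z\le C(r-s)^{\alpha/2-1}.
\end{equation}
Since $\partial_r\Gamma_r=\frac12A(r,y):\nabla^2\Gamma_r$, we have
$\partial_r(\Gamma_r*h(r))=-\Gamma_r*R_r$, where
\[
R_r(z):=k(r,z)+\tfrac12\big(A(r,z)-A(r,y)\big):\nabla^2h(r,z).
\]
Thus $h(s)=\Gamma_T*h(T)+\int_s^T\Gamma_r*R_r\,\d r$. Differentiate this
identity twice in space, keeping the frozen point $y$ fixed, and then evaluate
at $y$. Since $\nabla^2\Gamma_r$ has integral zero,
\begin{align*}
\nabla^2h(s,y)={}&\big(\Gamma_T*\nabla^2h(T)\big)(y)\\
&+\int_s^T\!\!\int_{\R^d}\nabla^2\Gamma_r(y-z)\big(R_r(z)-R_r(y)\big)\d z\,\d r .
\end{align*}
The second term of $R_r$ vanishes at $z=y$, so
$|R_r(z)-R_r(y)|\le K(1+N(r))|z-y|^\alpha$. Using \eqref{eq:gauss} and taking
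the supremum over $y$, we get
\[
N(s)\le C+C\int_s^T(r-s)^{\alpha/2-1}N(r)\,\d r .
\]
Therefore $M:=\sup_se^{-\rho(T-s)}N(s)$ satisfies
$M\le C+CM\int_0^Te^{-\rho r}r^{\alpha/2-1}\d r$. For $\rho$ large, depending
only on $K,\alpha,d,T$, the last term is at most $M/2$.
\end{proof}

\begin{proposition}\label{pr:chain}
Let $X$ be any virtual solution and let $c=b$. Then the chain rule
\eqref{eq:chain} holds for all $\Phi\in H^{1+\delta}_p$ and all Borel
$g\in L^\ell(0,T;L^p)$.
\end{proposition}

\begin{proof}
We may take $m=1$ and, by Lemma \ref{lm:density}, $\Phi$ and $g$ smooth with
compact support. Let $v=U_b[\Phi,g]$.

\emph{Step 1: mollification.}
Extend $b$ by zero outside $[0,T]$ and let $b^n$ be its standard space-time
mollifications. They are regular and bounded in $L^\infty(0,T;H^{-\beta}_q)$.
Because $\ell<\infty$, they converge to $b$ both in $L^\ell(0,T;H^{-\beta}_q)$
and in $\cK$. Let $v^n:=U_{b^n}[\Phi,g]$, and let $\xi^n$ solve \eqref{eq:xi}
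with $b^n$ in place of $b$. Lemma \ref{lm:regular} applies to both functions.
By \eqref{eq:stab} and \eqref{eq:product},
\begin{equation}\label{eq:conv}
v^n\to v\quad\text{and}\quad\xi^n\to\xi\quad\text{in }\cE,
\text{ hence in }C([0,T];C^{1,\alpha}).
\end{equation}
Discarding finitely many $n$, we may assume that $\nabla\xi^n$ has operator
norm at most $\frac34$. Define $\varphi^n,\psi^n,\mu^n,\sigma^n,a^n$ from
$\xi^n$ as before. The singular values of $\sigma^n$ lie in
$[\frac14,\frac74]$. By \eqref{eq:inverse}, $\psi^n(s,\cdot)$ is $4$-Lipschitz
and $\psi^n-\psi\to0$ uniformly.

\emph{Step 2: change of variables.}
Put $h^n:=v^n\circ\psi^n$. By the implicit function theorem, $h^n$, $h^n_t$,
$a^n$ and all their spatial derivatives are bounded and continuous for each
$n$. Moreover
\begin{equation}\label{eq:grad}
h^n(T)=\Phi,\qquad\nabla h^n=\big((\nabla v^n)\circ\psi^n\big)(\sigma^n)^{-1}.
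\end{equation}
Equation \eqref{eq:xi} says that $(\partial_t+L^{b^n})\varphi^n=\kappa\xi^n$.
Applying $\partial_t+L^{b^n}$ to $v^n=h^n\circ\varphi^n$ therefore gives
\begin{equation}\label{eq:h}
h^n_t+\tfrac12a^n:\nabla^2h^n+\nabla h^n\mu^n+g\circ\psi^n=0 .
\end{equation}
By Step 1 and \eqref{eq:grad}, the functions $\sigma^n$, $(\sigma^n)^{-1}$,
$\mu^n$, $\nabla h^n$ and $g\circ\psi^n$ are bounded in $C^{0,\alpha}$,
uniformly in time and in $n$. Lemma \ref{lm:hessian}, with $A=a^n$ and
$k=\nabla h^n\mu^n+g\circ\psi^n$, yields
\begin{equation}\label{eq:hess}
\sup_n\|\nabla^2h^n\|_\infty<\infty .
\end{equation}

\emph{Step 3: It\^o's formula.}
Apply It\^o's formula to $h^n$ along $V=\varphi(\cdot,X)$, a process which does
not depend on $n$. By \eqref{eq:V} and \eqref{eq:h},
\begin{equation}\label{eq:ito}
\begin{aligned}
h^n(s,V_s)={}&\Phi(V_T)+\int_s^T(g\circ\psi^n+E^n)(r,V_r)\,\d r\\
&-\int_s^T(\nabla h^n\sigma)(r,V_r)\,\d W_r,
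\end{aligned}
\end{equation}
where
\[
E^n:=\tfrac12(a^n-a):\nabla^2h^n+\nabla h^n(\mu^n-\mu).
\]
By Step 1, $\sigma^n\to\sigma$ and $\mu^n\to\mu$ uniformly, so $E^n\to0$
uniformly by \eqref{eq:hess}. By Step 1 and \eqref{eq:grad} we also have the
uniform limits
\[
h^n\to v\circ\psi,\qquad g\circ\psi^n\to g\circ\psi,\qquad
\nabla h^n\sigma\to(\nabla v)\circ\psi .
\]
Hence each term of \eqref{eq:ito} converges in $L^2(\PP)$. Since
$\psi(r,V_r)=X_r$ and $V_T=X_T$, the limit is \eqref{eq:chain}.
\end{proof}

\subsection{Definition of solution, existence and uniqueness}

\begin{definition}[\cite{IJ}]\label{def:weak}
A \emph{virtual-weak solution} of \eqref{eq:second} is a standard set-up with a
triple $(X,Y,Z)$, where $X$ is a virtual solution of the forward equation and
$(Y,Z)$ is an admissible pair that satisfies the backward equation in
\eqref{eq:second} a.s., for all $s\in[t,T]$.
\end{definition}

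\begin{remark}
The definition in \cite{IJ} asks only that $\int_t^T|Z_r|^2\d r<\infty$ a.s.
The uniqueness theorem there concerns strong solutions $(Y,Z)$, which are
square integrable, and we have put this condition into the definition. Some
such condition is needed, as the classical doubling example shows. Take
$d=m=1$, $f=0$ and $\Phi=0$, and let $\tau<T$ be the first time at which
$M_s=\int_t^s(T-r)^{-1/2}\d W_r$ reaches $1$. Then $Y_s=M_{s\wedge\tau}-1$ and
$Z_s=(T-s)^{-1/2}1_{\{s<\tau\}}$ form a non-zero solution of the backward
equation.
\end{remark}

\begin{theorem}\label{th:second}
Let Assumption \ref{as:point} hold and let
$b\in L^\infty(0,T;H^{-\beta}_q\cap H^{-\beta}_{\tilde q})$. Then
\eqref{eq:second} has a virtual-weak solution. On the set-up of any virtual
solution $X$, the backward equation has exactly one admissible solution, namely
\[
(Y,Z)=(u(\cdot,X),\nabla u(\cdot,X)).
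\]
The law of $(X,Y,Z,W-W_t)$ on $[t,T]$ is the same for all virtual-weak
solutions.
\end{theorem}

\begin{proof}
We have seen that a virtual solution $X$ exists. For any such $X$, the pair
$(u(\cdot,X),\nabla u(\cdot,X))$ is bounded, continuous and adapted. By
\eqref{eq:linear}, the backward equation for this pair is the chain rule for
$(\Phi,g_u)$, which holds by Proposition \ref{pr:chain}. By Lemma
\ref{lm:unique} there is no other admissible solution.

Uniqueness in law follows by the standard argument of Stroock and Varadhan
\cite{SV}. For real $g\in C_c^\infty([0,T]\times\R^d)$, the chain rule gives
\[
\EE\Big[\int_s^Tg(r,X_r)\,\d r\,\Big|\,\mathcal F_s\Big]=U_b[0,g](s,X_s).
\]
Let $t=s_0<\dots<s_j<T$, and suppose that the law of $(X_{s_0},\dots,X_{s_j})$
is the same for all virtual solutions. This is true for $j=0$, as $X_t=x$. Let
$H$ be a bounded Borel function of this vector, and take $s=s_j$ and
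$g(r,y)=\eta(r)\chi(y)$. Then $\int_{s_j}^T\eta(r)\,\EE[H\chi(X_r)]\,\d r$ is
the same for all virtual solutions. Since $\eta$ is arbitrary, so is the
continuous function $r\mapsto\EE[H\chi(X_r)]$ on $[s_j,T]$. By induction, all
finite-dimensional distributions of $X$ are determined.

Finally, $Y$, $Z$ and $V$ are fixed functions of $X$, and
\[
W_s-W_t=\int_t^s\sigma^{-1}(r,V_r)\big(\d V_r-\mu(r,V_r)\,\d r\big)
\]
is a limit in probability of Riemann sums built from $V$. So the joint law is
determined as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPSV} D.~Becherer, N.~Perkowski, Y.~Sun and C.~Villanueva Mariz.
Viscosity solutions for singular HJB equations: BSDE representations and
stochastic control. arXiv:2609.13828, 2026.

\bibitem{Br} A.~Brandt. Interior Schauder estimates for parabolic differential-
(or difference-) equations via the maximum principle. \emph{Israel J. Math.},
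7:254--262, 1969.

\bibitem{DG} F.~Delarue and G.~Guatteri. Weak existence and uniqueness for
forward-backward SDEs. \emph{Stochastic Process. Appl.}, 116:1712--1742, 2006.

\bibitem{FIR} F.~Flandoli, E.~Issoglio and F.~Russo. Multidimensional
stochastic differential equations with distributional drift. \emph{Trans. Amer.
Math. Soc.}, 369:1665--1688, 2017.

\bibitem{HZ} Z.~Hao and X.~Zhang. SDEs with supercritical distributional
drifts. arXiv:2312.11145, 2023.

\bibitem{IW} N.~Ikeda and S.~Watanabe. \emph{Stochastic Differential Equations
and Diffusion Processes}. North-Holland, second edition, 1989.

\bibitem{Is} E.~Issoglio. Transport equations with fractal noise -- existence,
uniqueness and regularity of the solution. \emph{Z. Anal. Anwend.}, 32:37--53,
2013.

\bibitem{IJ} E.~Issoglio and S.~Jing. Forward-backward SDEs with distributional
coefficients. \emph{Stochastic Process. Appl.}, 130:47--78, 2020.
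arXiv:1605.01558.

\bibitem{IR20} E.~Issoglio and F.~Russo. A Feynman-Kac result via Markov BSDEs
with generalised drivers. \emph{Bernoulli}, 26:728--766, 2020.

\bibitem{IR22} E.~Issoglio and F.~Russo. SDEs with singular coefficients: the
martingale problem view and the stochastic dynamics view. arXiv:2208.10799,
2022.

\bibitem{MPY} J.~Ma, P.~Protter and J.~Yong. Solving forward-backward
stochastic differential equations explicitly -- a four step scheme.
\emph{Probab. Theory Related Fields}, 98:339--359, 1994.

\bibitem{PP90} E.~Pardoux and S.~Peng. Adapted solution of a backward
stochastic differential equation. \emph{Systems Control Lett.}, 14:55--61,
1990.

\bibitem{PP92} E.~Pardoux and S.~Peng. Backward stochastic differential
equations and quasilinear parabolic partial differential equations. In
\emph{Lecture Notes in Control and Information Sciences} 176, pages 200--217.
Springer, 1992.

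\bibitem{Pa} A.~Pazy. \emph{Semigroups of Linear Operators and Applications to
Partial Differential Equations}. Springer, 1983.

\bibitem{RS} T.~Runst and W.~Sickel. \emph{Sobolev Spaces of Fractional Order,
Nemytskij Operators, and Nonlinear Partial Differential Equations}. De Gruyter,
1996.

\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan. \emph{Multidimensional
Diffusion Processes}. Springer, 1979.

\bibitem{Tr} H.~Triebel. \emph{Interpolation Theory, Function Spaces,
Differential Operators}. North-Holland, 1978.

\bibitem{ZZ} X.~Zhang and G.~Zhao. Heat kernel and ergodicity of SDEs with
distributional drifts. arXiv:1710.10537, 2017.

\bibitem{Zv} A.~K.~Zvonkin. A transformation of the phase space of a diffusion
process that removes the drift. \emph{Mat. Sb.}, 93(135):129--149, 1974.

\end{thebibliography}

\end{document}
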